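\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Spectral Einstein Functional for Metrics of Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the spectral metric and Einstein functionals of D\k{a}browski, Sitarz and Zalecki exist, and yield the metric and the distributional Einstein tensor, for every bounded Riemannian metric with bounded inverse and square-integrable first derivatives. The metric need not be continuous and the dimension is arbitrary. More generally, $k$ derivatives in $L^2$ give the underlying heat expansion to order $k$. We show that these regularity thresholds are sharp.
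\end{abstract}
\maketitle

\section{Introduction}

Curvature is built from two derivatives of the metric, whereas the Laplace operator and its spectrum can be defined without any. A spectral formula for curvature can therefore be tested on spaces much rougher than those for which it was derived. It is natural to ask where exactly it stops being true.

We answer this question for the main theorems of D\k{a}browski, Sitarz and Zalecki \cite[Theorems 2.3 and 2.4]{DSZ}. For a smooth metric $g$ on a closed oriented manifold of even dimension $n=2m$ and smooth vector fields $V,W$, these state that
\begin{equation}\label{DSZ}
\begin{aligned}
\W(VW\Delta^{-m-1})&=-\frac{v_{n-1}}{n}\int_M g(V,W)\,vol_g,\\
\W(VW\Delta^{-m})&=\frac{v_{n-1}}{6}\int_M G(V,W)\,vol_g .
\end{aligned}
\end{equation}
Here $\W$ is the Wodzicki residue, $G=\Ric-\frac12Rg$ and $v_{n-1}=2\pi^m/\Gamma(m)$. We show that \eqref{DSZ} holds in every dimension $n\ge2$ as soon as
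\[
g,\ g^{-1},\ V,\ W\in H^1\cap L^\infty ,
\]
with $\W$ read off from the zeta function and $G$ understood as a distribution. This is the class of metrics singled out by Geroch and Traschen \cite{GT} as the natural domain of distributional curvature. We also show that $H^1$ cannot be replaced by $H^s$ or $C^s$ with $s<1$, nor by $W^{1,p}$ with $p<2$.

\subsection{An overview of earlier results}

The formulae \eqref{DSZ} refine the theorem of Connes, Kastler and Kalau--Walze \cite{Ka,KW}, which expresses the Einstein--Hilbert action as a residue. The functionals of \cite{DSZ} have since been computed for the Hodge--Dirac operator \cite{DSZ2}, for operators with torsion \cite{WWW,BDSZ} and for the asymmetric noncommutative torus \cite{BS}. Other curvature tensors are obtained from residues in \cite{Wa}. It is noted in \cite{BDSZ} that most such computations persist in odd dimensions. All these works use the calculus of smooth symbols.

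In terms of the heat kernel, \eqref{DSZ} is closely related to an older theorem of B\'erard, Besson and Gallot \cite{BBG}. For a smooth metric with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\varphi_j$ one has, uniformly on $M$,
\begin{equation}\label{BBG}
2t(4\pi t)^m\sum_j e^{-t\lambda_j}\,d\varphi_j\otimes d\varphi_j=g-\frac t3\,G+O(t^2).
\end{equation}
The leading term of \eqref{BBG} was extended to spaces with a synthetic lower Ricci bound in \cite{AHPT}. On such spaces Honda and Zhu \cite{HZ} studied when the second term is divergence free in a weak asymptotic sense, which does not require it to converge. For merely measurable coefficients the leading spectral asymptotics goes back to Birman and Solomyak \cite{BiSo}.

Sharp results on higher terms are known for rough \emph{potentials}. Smith and Zworski \cite{SZ} and Smith \cite{Sm} proved that, for a smooth metric and a bounded potential, the length of the heat trace expansion is governed exactly by the Sobolev regularity of the potential. We borrow from them the use of the Gagliardo--Nirenberg inequalities and, for the converse, of Fatou's lemma. Their starting point is the Duhamel series, in which each term gains a power of $t$. There is no such gain when the principal symbol is rough. Our substitute is an estimate which says that, after rescaling, the rough part of the metric contributes a linear term and an error quadratic in its $L^2$ norm, even if it is not small in $L^\infty$.

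\subsection{Organization of the paper}

In Section~\ref{s2} we prove the heat expansion to order $k$ for metrics in $H^k\cap L^\infty$ (Theorem~\ref{heat}). In Section~\ref{s3} we derive the main result (Theorem~\ref{main}) and its analogue for the higher residues (Theorem~\ref{higher}). Section~\ref{s4} is devoted to sharpness. For an explicit family of bounded metrics the Einstein functional exists if and only if the metric is in $H^1$ (Theorem~\ref{sharp}), and on a surface with cone points it takes a nonzero value (Example~\ref{cone}). The operator estimates are proved in the Appendix.

\subsection{Notation}

The manifold $M$ is smooth, closed and connected, not necessarily orientable, of dimension $n=2m\ge2$, where $m$ may be a half-integer. Tensors are real and repeated indices are summed. Latin indices run over $1,\dots,n$ and Greek indices over $0,\dots,n$, with the convention $\partial_0\varphi=\varphi$.

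For an integer $k\ge0$ we put $\A^k=H^k\cap L^\infty$. A metric is of class $\A^k$ if the components of $g$ and $g^{-1}$ are locally in $\A^k$. A sequence \emph{converges in $\A^k$} if it converges in $H^k$ and is bounded in $L^\infty$; for metrics we also require the inverses to be uniformly bounded. By mollification, smooth tensors and metrics are dense in this sense. We use the Gagliardo--Nirenberg inequalities \cite{Ni},
\begin{equation}\label{GN}
\|\partial^\alpha u\|_{L^{2k/|\alpha|}}\le C\|u\|_{L^\infty}^{1-|\alpha|/k}\|u\|_{H^k}^{|\alpha|/k},\qquad 1\le|\alpha|\le k .
\end{equation}
They imply that products and compositions with smooth functions preserve $\A^k$ and convergence in $\A^k$.

For a metric of class $\A^0$, the operator $\Delta\ge0$ is defined by the form $\int|d\varphi|_g^2\,vol_g$ on $H^1(M)$. We fix a real orthonormal eigenbasis $\varphi_j$, $j\ge0$. By the min-max principle $1+\lambda_j\asymp(1+j)^{2/n}$. Nash's estimate $\sum_je^{-t\lambda_j}\varphi_j^2\le Ct^{-m}$ for $t\le1$ (see \cite[Section 2.4]{Da1}), integrated against $t^{n-1}e^{-t}$, gives
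\begin{equation}\label{Nash}
\sum_j(1+\lambda_j)^{-n}\varphi_j(x)^2\le C\quad\text{almost everywhere}.
\end{equation}
These constants depend on $g$ only through the bounds on $g$ and $g^{-1}$.

Finally, $\T=\T^n=\mathbb R^n/2\pi\mathbb Z^n$, and $\B\subset\T$ is the unit ball. For a function $u$ on $\T$ we write $u_{x,\eps}(y)=u(x+\eps y)$, $y\in\B$.

\section{The heat expansion for rough metrics}\label{s2}

For a bounded function $f$ and a bounded contravariant two-tensor $h$ let
\begin{equation}
\begin{aligned}
Z_t(f)&=(4\pi t)^m\sum_je^{-t\lambda_j}\int_M f\varphi_j^2\,vol_g,\\
\Theta_t(h)&=2t(4\pi t)^m\sum_je^{-t\lambda_j}\int_M h(d\varphi_j,d\varphi_j)\,vol_g .
\end{aligned}
\end{equation}
For smooth data the classical expansion of the heat kernel and its derivatives \cite{Gi} gives
\begin{equation}\label{smooth}
Z_t(f)\sim\sum_{l\ge0}t^l\int_M a_lf\,vol_g,\qquad
\Theta_t(h)\sim\sum_{l\ge0}t^l\int_M (E_l)_{ab}h^{ab}\,vol_g,
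\end{equation}
where $a_l$ and $E_l$ are local curvature invariants. One has $a_0=1$, $a_1=R/6$ and, by \eqref{BBG}, $E_0=g$, $E_1=-G/3$.

\subsection{The Laplace operator at unit scale}

Let $u=(U,b)$ be a bounded function on $\T$, where $U$ is a symmetric $n\times n$ matrix and $b=(b^{\mu\nu})$ is an $(n+1)\times(n+1)$ matrix. Let $F$ be a Schwartz function on $[0,\infty)$. Using the spectral data of the metric $g=e^U$ on $\T$, we define
\[
K_F(u)=\sum_jF(\lambda_j)\int_\T b^{\mu\nu}\partial_\mu\varphi_j\,\partial_\nu\varphi_j\,dy,
\qquad
\kappa_F(U)=\sum_jF(\lambda_j)\varphi_j^2 .
\]
We write $C_F$ for a constant that is at most a continuous Schwartz seminorm of $F$, the seminorm being uniform over the bounded sets of data under consideration.

\begin{prop}\label{unit}
The following statements hold.
\begin{enumerate}
\item[(a)] $K_F$ is a $C^\infty$ function on $L^\infty(\T)$. On bounded sets, it and each of its derivatives $D^pK_F$ are bounded by $C_F$.
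\item[(b)] For $p\ge0$, for $v,w_1,\dots,w_p$ in a bounded subset of $C^\infty(\T)$ and for $r\in L^\infty(\T)$,
\[
|D^{p+1}K_F(v)[w_1,\dots,w_p,r]|\le C_F\|r\|_{L^1}.
\]
\item[(c)] For $v$ in a bounded subset of $C^\infty(\T)$ and $r$ in a bounded subset of $L^\infty(\T)$,
\[
|K_F(v+r)-K_F(v)-DK_F(v)[r]|\le C_F\|r\|_{L^2}^2 .
\]
\item[(d)] For $U$ and a constant matrix $U_0$ in a bounded subset of $L^\infty(\T)$,
\[
\|\nabla\kappa_F(U)\|_{L^2}\le C_F\|U-U_0\|_{L^2}.
\]
\end{enumerate}
\end{prop}

The proof is given in Appendix~\ref{app}. To transfer these estimates to $M$ we use finite propagation speed, as in \cite{CGT}. Fix $c>0$, put $\tau_0=1/(8c)$, and let $\mathcal F$ be the space of functions
\[
F(\lambda)=\int\gamma(\tau)\cos(\tau\sqrt\lambda)\,d\tau
\]
with $\gamma$ smooth, even and supported in $[-\tau_0,\tau_0]$. They are Schwartz functions on $[0,\infty)$.

\begin{lem}\label{local}
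Suppose that two metrics of class $\A^0$ on closed manifolds have the same components in a coordinate ball $|y|<\frac12$, and that $(g^{ab})\le c^2$ there. Then for $F\in\mathcal F$ their densities $\sum_jF(\lambda_j)\partial_\mu\varphi_j\partial_\nu\varphi_j$ agree almost everywhere in $|y|<\frac14$.
\end{lem}

\begin{proof}
Let $\varphi$ be smooth and supported in $|y|<\frac14$. The difference $w$ of the two functions $\cos(\tau\sqrt\Delta)\varphi$ solves the wave equation in $|y|<\frac12$ with zero Cauchy data. After integrating twice in $\tau$ we may assume that $w$ is $C^2$ with values in $H^1$. If $\eta\ge0$ is smooth, nonincreasing and zero near $[\frac12,\infty)$, then for $\tau\ge0$
\[
\frac d{d\tau}\int\eta(|y|+c\tau)\bigl(w_\tau^2+|dw|^2_g\bigr)vol_g
=\int\eta'\,\Bigl(cw_\tau^2+c|dw|_g^2-2w_\tau\langle d|y|,dw\rangle_g\Bigr)vol_g\le0 .
\]
Hence $w=0$ for $|y|<\frac14$, $|\tau|\le\tau_0$. So the two kernels $\sum_jF(\lambda_j)\varphi_j(y)\varphi_j(y')$ agree for $|y|,|y'|<\frac14$. Mollify them in both variables, differentiate and set $y'=y$. The result converges locally in $L^1$ to the density, because $\sum_j|F(\lambda_j)|\,\|\varphi_j\|^2_{H^1}<\infty$.
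\end{proof}

The heat function is a superposition of dilates of such functions. Indeed, $e^{-\lambda}$ is obtained from the Gaussian $\gamma(\tau)=(4\pi)^{-1/2}e^{-\tau^2/4}$. Write $\gamma=\sum_{q\ge1}\gamma_q$, using an even partition of unity with uniformly bounded derivatives, with $\gamma_q$ supported in $(q-2)\tau_0\le|\tau|\le q\tau_0$. Let $F_q\in\mathcal F$ correspond to $q\gamma_q(q\tau)$. Then
\begin{equation}\label{dec}
e^{-\lambda}=\sum_{q\ge1}F_q(q^2\lambda),\qquad\text{and every seminorm of $F_q$ is $O(q^{-\infty})$.}
\end{equation}

\subsection{Averages of local functionals}

The next lemma explains why $k$ derivatives of the metric suffice for $2k$ orders in $\sqrt t$.

\begin{lem}\label{average}
Let $\N$ be a $C^\infty$ function on the space $L^1(\B)$ of vector-valued functions, bounded on bounded sets together with each of its derivatives. For $u\in\A^k(\T)$ the function
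\[
I_u(\eps)=\int_\T\N(u_{x,\eps})\,dx
\]
belongs to $C^{2k}[-1,1]$. If $u_i\to u$ in $\A^k$, then $I_{u_i}\to I_u$ in $C^{2k}[-1,1]$. For $u$ in a bounded subset of $\A^k$ one has $\|I_u\|_{C^{2k}}\le C\max_{p\le2k}\sup\|D^p\N\|$, the supremum being over a fixed ball.
\end{lem}

\begin{proof}
Let first $u$ be smooth and $l\le2k$. By the chain rule, $I_u^{(l)}(\eps)$ is a universal linear combination of terms
\begin{equation}\label{term}
\int_\T D^p\N(u_{x,\eps})\bigl[y^{\beta_1}(\partial^{\alpha_1}u)_{x,\eps},\dots,y^{\beta_p}(\partial^{\alpha_p}u)_{x,\eps}\bigr]dx,
\qquad |\alpha_j|\ge1,\quad\sum_j|\alpha_j|=l .
\end{equation}
If, say, $|\alpha_1|>k$, we use $(\partial_aw)_{x,\eps}=\partial_{x^a}(w_{x,\eps})$ and integrate by parts $|\alpha_1|-k$ times in $x$. This produces terms of the same form, in which one factor has order $k$ and the others have total order $l-k\le k$. We may thus assume that all $|\alpha_j|\le k$.

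By Minkowski's inequality, the function $x\mapsto\|w_{x,\eps}\|_{L^1(\B)}$ has $L^s$ norm at most $|\B|\,\|w\|_{L^s}$. H\"older's inequality with exponents $2k/|\alpha_j|$ and \eqref{GN} now show that \eqref{term} is defined for all $u\in\A^k$ and satisfies the stated bound.

Let $u_i\to u$ in $\A^k$ and $\eps_i\to\eps$. By \eqref{GN} and the continuity of translations,
\[
(\partial^\alpha u_i)_{x,\eps_i}\to(\partial^\alpha u)_{x,\eps}\quad\text{in }L^{2k/|\alpha|}\bigl(\T;L^1(\B)\bigr),\qquad1\le|\alpha|\le k .
\]
Also $D^p\N((u_i)_{x,\eps_i})$ is bounded and converges in measure to $D^p\N(u_{x,\eps})$. By dominated convergence \eqref{term} is sequentially continuous in $(u,\eps)$. Hence its values at $u_i$ converge uniformly in $\eps\in[-1,1]$. Taking $u_i$ smooth shows that $I_u\in C^{2k}$ and that the formula for its derivatives remains valid. The convergence statement follows.
\end{proof}

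\subsection{The expansion to order $k$}

\begin{thm}\label{heat}
Let $k\ge0$. For $l\le k$ the coefficients of $t^l$ in \eqref{smooth} extend uniquely from smooth data to functionals $\langle a_l,f\rangle$ and $\langle E_l,h\rangle$ of $g,f,h\in\A^k$ which are continuous under convergence in $\A^k$. For all such $g,f,h$, as $t\downarrow0$,
\[
Z_t(f)=\sum_{l=0}^kt^l\langle a_l,f\rangle+o(t^k),\qquad
\Theta_t(h)=\sum_{l=0}^kt^l\langle E_l,h\rangle+o(t^k).
\]
\end{thm}

\begin{proof}
It suffices to obtain expansions in powers of $\eps=\sqrt t$, with remainder $o(\eps^{2k})$ and with coefficients continuous under convergence in $\A^k$. Indeed, for smooth data such expansions must agree with \eqref{smooth}. By density the odd coefficients then always vanish, and the even ones are the required extensions.

\emph{Localisation.} By a partition of unity we may assume that $f$, or $h$, has compact support in a chart, which we identify with an open subset of $\T$. Let $U\in\A^k(\T)$ be $\log(g_{ab})$ multiplied by a cutoff equal to $1$ near this support, and fix $c$ with $e^{-U}\le c^2$. For $Z_t$ put $b^{00}=f\sqrt{\det g}$ and $d=0$. For $\Theta_t$ put $b^{ab}=h^{ab}\sqrt{\det g}$ and $d=2$. The other entries of $b$ are zero. Then $u=(U,b)\in\A^k(\T)$. Up to a constant factor, we have to expand
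\[
J_F(\eps)=\eps^{n+d}\sum_jF(\eps^2\lambda_j)\int b^{\mu\nu}\partial_\mu\varphi_j\,\partial_\nu\varphi_j\,dx
\]
for $F(\lambda)=e^{-\lambda}$, where $\lambda_j,\varphi_j$ refer to $M$.

We first treat $F\in\mathcal F$. Choose $\psi_1\in C_c^\infty(\B)$ equal to $1$ on $|y|\le\frac12$, and a smooth $\psi_2$ supported in $|y|<\frac14$ with $\int\psi_2=1$. For $w=(U',b')\in L^\infty(\B)$ put $K(w)=K_F(\psi_1U',\psi_2b')$.

The metric $\eps^{-2}g$ on $M$ has eigenvalues $\eps^2\lambda_j$ and normalised eigenfunctions $\eps^m\varphi_j$. In the coordinates $y\mapsto x+\eps y$ its components are $g_{ab}(x+\eps y)$. By Lemma~\ref{local} there is $\eps_0\in(0,1]$, independent of $F$, such that for $\eps\le\eps_0$ and all $x$
\[
K(u_{x,\eps})=\eps^{n+d}\int\psi_2(y)\sum_jF(\eps^2\lambda_j)\bigl(b^{\mu\nu}\partial_\mu\varphi_j\,\partial_\nu\varphi_j\bigr)(x+\eps y)\,dy .
\]
(Both sides vanish unless $x$ is within distance $\eps$ of the support of $b$.) Integrating over $x$ gives
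\begin{equation}\label{JK}
J_F(\eps)=\int_\T K(u_{x,\eps})\,dx,\qquad0<\eps\le\eps_0 .
\end{equation}

\emph{Linearisation in the rough part.} Let $P$ be the orthogonal projection of $L^2(\B)$ onto the polynomials of degree at most $k$. It extends to a bounded map from $L^1(\B)$ to this finite-dimensional space. Put
\[
\N(w)=K(Pw)+DK(Pw)[w-Pw].
\]
By Proposition~\ref{unit}(a),(b) and Taylor's formula, $DK$ restricts to a smooth map from the space of polynomials to the dual of $L^1(\B)$. So $\N$ extends to $L^1(\B)$ and satisfies the hypotheses of Lemma~\ref{average}, with bounds $C_F$.

For $w\in\A^k(\B)$ in a bounded subset of $L^\infty$, Proposition~\ref{unit}(c) and the Poincar\'e inequality give
\[
|K(w)-\N(w)|\le C_F\|w-Pw\|^2_{L^2(\B)}\le C_F\|\nabla^kw-\xi\|^2_{L^2(\B)}
\]
for every constant symmetric $k$-tensor $\xi$. Taking $w=u_{x,\eps}$ and $\xi=\eps^k\nabla^ku(x)$, we obtain from \eqref{JK}
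\[
|J_F(\eps)-I_u(\eps)|\le C_F\,\eps^{2k}\int_\B\|\nabla^ku(\cdot+\eps y)-\nabla^ku\|_{L^2(\T)}^2\,dy .
\]
The last integral is bounded and tends to zero with $\eps$. Lemma~\ref{average} therefore yields
\begin{equation}\label{JF}
J_F(\eps)=\sum_{l=0}^{2k}c_l(F)\eps^l+\eps^{2k}r_F(\eps),\qquad\lim_{\eps\downarrow0}r_F(\eps)=0 .
\end{equation}
Here $c_l(F)$ depends continuously on $u$, and $|c_l(F)|\le C_F$. Moreover $|r_F(\eps)|\le C_F$ for $\eps\le\eps_0$. For $\eps\ge\eps_0$ the growth of the eigenvalues gives $|J_F(\eps)|\le C_F\eps^{n+d}$. Thus $|r_F(\eps)|\le C_F(1+\eps)^{n+d}$ for all $\eps>0$.

\emph{Summation.} By \eqref{dec}, for $F(\lambda)=e^{-\lambda}$ we have $J_F(\eps)=\sum_qq^{-n-d}J_{F_q}(q\eps)$. Inserting \eqref{JF} gives
\[
J_F(\eps)=\sum_{l=0}^{2k}\eps^l\sum_qq^{l-n-d}c_l(F_q)+\eps^{2k}\sum_qq^{2k-n-d}r_{F_q}(q\eps).
\]
Since $C_{F_q}=O(q^{-\infty})$, the last sum tends to zero by dominated convergence. Along a sequence of data converging in $\A^k$ we can keep $c$, the cutoffs and all bounds fixed. The coefficients are then continuous, again by dominated convergence.
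\end{proof}

\section{The metric and Einstein functionals}\label{s3}

\subsection{The residue and the distributional Einstein tensor}

For $g,V,W\in\A^0$ we put $\langle\varphi_j,V^*W\varphi_j\rangle=\int(V\varphi_j)(W\varphi_j)\,vol_g$. If $g,V\in\A^1$, then $\operatorname{div}V\in L^2$. As $\varphi_j\in\A^1$ by \eqref{Nash}, the distribution $VW\varphi_j$ can be paired with $\varphi_j$:
\begin{equation}\label{pair}
\langle\varphi_j,VW\varphi_j\rangle=-\int_M(V\varphi_j+\varphi_j\operatorname{div}V)\,W\varphi_j\,vol_g .
\end{equation}
These numbers grow at most polynomially in $j$.

\begin{defn}\label{res}
For $L=VW$, $V^*W$ or $f$, let
\[
\zeta_L(s)=\sum_{\lambda_j>0}\lambda_j^{-s}\langle\varphi_j,L\varphi_j\rangle,\qquad\operatorname{Re}s\gg0 .
\]
We say that $\W(L\Delta^{-\sigma})$ \emph{exists} if $\zeta_L$ continues holomorphically to $\operatorname{Re}s>\sigma$, except for at most simple poles at $\sigma+1,\sigma+2,\dots$, and there is a finite limit
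\[
\W(L\Delta^{-\sigma}):=2(2\pi)^n\lim_{s\downarrow\sigma}(s-\sigma)\zeta_L(s).
\]
\end{defn}

For smooth data this is the usual description of the Wodzicki residue as a residue of a zeta function \cite{Wo}, in the normalisation of \cite{DSZ}.

Suppose that
\begin{equation}\label{hyp}
(4\pi t)^m\sum_je^{-t\lambda_j}\langle\varphi_j,L\varphi_j\rangle=\sum_{l=0}^kc_lt^{l-1}+o(t^{k-1}),
\end{equation}
and put $\sigma=m+1-k$. Assume that $\sigma>0$ or that $L$ annihilates constants. By the Mellin transform, $(4\pi)^m\Gamma(s)\zeta_L(s)$ is the sum of $\sum_lc_l/(s-m-1+l)$ and of a function which is holomorphic for $\operatorname{Re}s>\sigma$ and is $o(1/(s-\sigma))$ as $s\downarrow\sigma$. So the residue exists, and
\begin{equation}\label{Mellin}
\W(L\Delta^{k-m-1})=\frac{2\pi^m}{\Gamma(m+1-k)}\,c_k .
\end{equation}

We next recall the curvature of a metric $g\in\A^1$, following \cite{GT}. For a symmetric contravariant tensor $h\in\A^1$ supported in a chart, put $\mathfrak h=h\sqrt{\det g}$ and
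\[
\langle\Ric,h\rangle=\int\Bigl(\Gamma^c_{ac}\,\partial_b\mathfrak h^{ab}-\Gamma^c_{ab}\,\partial_c\mathfrak h^{ab}
+\bigl(\Gamma^c_{cd}\Gamma^d_{ab}-\Gamma^c_{bd}\Gamma^d_{ac}\bigr)\mathfrak h^{ab}\Bigr)dx .
\]
For general $h$ one symmetrises and uses a partition of unity. Since the Christoffel symbols are in $L^2$, this expression is continuous under convergence of $(g,h)$ in $\A^1$. For smooth data it equals $\int\Ric_{ab}h^{ab}vol_g$, so it is independent of the choices. We set
\[
\langle R,f\rangle=\langle\Ric,fg^{-1}\rangle,\qquad
\langle G,h\rangle=\langle\Ric,h\rangle-\tfrac12\langle R,g_{ab}h^{ab}\rangle .
\]
By the uniqueness in Theorem~\ref{heat},
\begin{equation}\label{ident}
\langle a_1,f\rangle=\tfrac16\langle R,f\rangle,\qquad\langle E_1,h\rangle=-\tfrac13\langle G,h\rangle .
\end{equation}

\subsection{Spectral functionals of rough vector fields}

The term with $\operatorname{div}V$ in \eqref{pair} has an unbounded coefficient and is not covered by Theorem~\ref{heat}. It is handled by the following lemma.

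\begin{lem}\label{kappa}
Let $g\in\A^1$ and $\kappa_t=(4\pi t)^m\sum_je^{-t\lambda_j}\varphi_j^2$. Then $d\kappa_t\to0$ weakly in $L^2$ as $t\downarrow0$.
\end{lem}

\begin{proof}
By Theorem~\ref{heat} with $k=0$, $\kappa_t\to1$ as a distribution. So it suffices to bound $\nabla\kappa_t$ in $L^2(\Omega)$ for a compact subset $\Omega$ of a chart and $t\le1$.

Let $U$ be a cutoff of $\log(g_{ab})$ as before. For $F\in\mathcal F$ put $\kappa^{F,\eps}=\eps^n\sum_jF(\eps^2\lambda_j)\varphi_j^2$. Let $\eps\le\eps_0$ and let $x$ be within distance $\eps$ of $\Omega$. By Lemma~\ref{local},
\[
\kappa^{F,\eps}(x+\eps y)=\kappa_F\bigl(U(x)+\psi_1\,(U_{x,\eps}-U(x))\bigr)(y),\qquad|y|<\tfrac14 .
\]
Proposition~\ref{unit}(d) with $U_0=U(x)$ gives
\[
\eps^2\int_{|y|<1/4}|(\nabla\kappa^{F,\eps})(x+\eps y)|^2dy\le C_F^2\int_\B|U(x+\eps y)-U(x)|^2dy .
\]
Integrating over $x$, we get $\|\nabla\kappa^{F,\eps}\|_{L^2(\Omega)}\le C_F\|\nabla U\|_{L^2}$. For $\eps\ge\eps_0$ this norm is at most $C_F\eps^n$, by \eqref{Nash} and the growth of the eigenvalues. The claim now follows from \eqref{dec}, since $\kappa_t=(4\pi)^m\sum_qq^{-n}\kappa^{F_q,\,q\sqrt t}$.
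\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed manifold of dimension $n\ge2$, let $g$ be a metric of class $H^1\cap L^\infty$, and let $V,W$ be vector fields of class $H^1\cap L^\infty$. Then the spectral metric and Einstein functionals exist, and
\[
\W(VW\Delta^{-m-1})=-\frac{v_{n-1}}n\int_Mg(V,W)\,vol_g,\qquad
\W(VW\Delta^{-m})=\frac{v_{n-1}}6\,\langle G,V\otimes W\rangle .
\]
In particular they are symmetric, depend only on $V\otimes W$, and are continuous under convergence of $(g,V,W)$ in $\A^1$.
\end{thm}

\begin{proof}
By \eqref{pair},
\[
(4\pi t)^m\sum_je^{-t\lambda_j}\langle\varphi_j,VW\varphi_j\rangle
=-\frac1{2t}\Theta_t(V\otimes W)-\frac12\int_M(\operatorname{div}V)\,W\kappa_t\,vol_g .
\]
The last integral tends to zero by Lemma~\ref{kappa}, because $(\operatorname{div}V)W\in L^2$. By Theorem~\ref{heat} and \eqref{ident}, the right-hand side is therefore
\[
-\frac1{2t}\int_Mg(V,W)\,vol_g+\frac16\langle G,V\otimes W\rangle+o(1).
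\]
Both formulae follow from \eqref{Mellin}, with $k=0$ and $k=1$.
\end{proof}

\begin{coro}\label{cor}
Let $g\in\A^1$. If $n\ge3$, then for $f\in\A^1$
\[
\W(f\Delta^{-m+1})=\frac{n-2}{12}\,v_{n-1}\langle R,f\rangle .
\]
If $n=2$, then the Einstein functional vanishes identically, and
\[
\Tr e^{-t\Delta}=\frac{vol(M)}{4\pi t}+\frac{\chi(M)}6+o(1).
\]
\end{coro}

\begin{proof}
For $L=f$, Theorem~\ref{heat} gives \eqref{hyp} with $k=2$, $c_0=0$ and $c_2=\frac16\langle R,f\rangle$. The first claim follows from \eqref{Mellin}. For $n=2$ the identities $G=0$ and $\langle R,1\rangle=4\pi\chi(M)$ pass from smooth metrics to $\A^1$ by continuity.
\end{proof}

\subsection{The higher functionals}

Each further derivative of the metric gives one further residue.

\begin{thm}\label{higher}
For every $k\ge0$ and all $g,V,W\in\A^k$ the following residue exists, and
\[
\W(V^*W\Delta^{k-m-1})=\frac{\pi^m}{\Gamma(m+1-k)}\,\langle E_k,V\otimes W\rangle .
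\]
\end{thm}

\begin{proof}
For $L=V^*W$ the left-hand side of \eqref{hyp} is $\Theta_t(V\otimes W)/2t$. Apply Theorem~\ref{heat} and \eqref{Mellin}.
\end{proof}

\section{Sharpness of the regularity assumptions}\label{s4}

\subsection{A family of metrics on the torus}

Let $n\ge3$ and let $x,y,z$ be the first three coordinates on $\T^n$. For a bounded function $u(x)$ on the circle consider the metric
\[
g_u=dx^2+e^{2u(x)}dy^2+e^{-2u(x)}dz^2+\sum_{a\ge4}(dx^a)^2 .
\]

\begin{thm}\label{sharp}
For the metric $g_u$ the following statements hold.
\begin{enumerate}
\item[(i)] The residue $\W(\partial_z\partial_z\Delta^{-m})$ exists if and only if $u\in H^1$.
\item[(ii)] Let $k\ge2$ and $u\in W^{k-1,\infty}$. Then $Z_t(1)$ equals a polynomial in $t$ up to $O(t^k)$ if and only if $u\in H^k$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency follows from Theorems~\ref{main} and~\ref{heat}, so we prove necessity. We have $\det g_u=1$ and $\operatorname{div}\partial_z=0$. On the Fourier modes $e^{i(py+qz)}$ the Laplacian acts as $-\partial_x^2+p^2e^{-2u}+q^2e^{2u}$, plus the flat Laplacian in the remaining variables.

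Let $\omega_s$, $0\le s\le1$, be the Brownian bridge, normalised so that $\omega_s-\omega_{s'}$ has variance $2\sigma_{ss'}$, where $\sigma_{ss'}=|s-s'|(1-|s-s'|)$. Put
\[
\alpha=\int_0^1e^{-2u(x+\sqrt t\,\omega_s)}ds,\qquad\beta=\int_0^1e^{2u(x+\sqrt t\,\omega_s)}ds .
\]
By the Feynman--Kac formula \cite{Si}, the heat trace of the above operator on the circle is
\[
(4\pi t)^{-1/2}\int_0^{2\pi}\mathbb E\,e^{-t(\alpha p^2+\beta q^2)}dx+O\bigl(e^{-c/t}e^{-ct(p^2+q^2)}\bigr)
\]
for some $c>0$. The error comes from the loops that wind around the circle. Since $\alpha$ and $\beta$ are bounded above and away from zero, Poisson summation over the Fourier modes gives
\begin{equation}\label{FK}
\begin{aligned}
Z_t(1)&=(2\pi)^{n-1}\int_0^{2\pi}\mathbb E\,(\alpha\beta)^{-1/2}dx+O(t^\infty),\\
\Theta_t(\partial_z\otimes\partial_z)&=(2\pi)^{n-1}\int_0^{2\pi}\mathbb E\,\alpha(\alpha\beta)^{-3/2}dx+O(t^\infty).
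\end{aligned}
\end{equation}
With $\delta_{ss'}=u(x+\sqrt t\,\omega_s)-u(x+\sqrt t\,\omega_{s'})$ we have
\[
\alpha\beta-1=\iint(\cosh2\delta_{ss'}-1)\,ds\,ds'\asymp\iint\delta_{ss'}^2\,ds\,ds' .
\]
In terms of the Fourier coefficients $\hat u_l$ of $u$,
\begin{equation}\label{Q}
Q(t):=\int_0^{2\pi}\mathbb E\iint\delta^2_{ss'}\,ds\,ds'\,dx=4\pi\sum_l|\hat u_l|^2\iint\bigl(1-e^{-tl^2\sigma_{ss'}}\bigr)ds\,ds' .
\end{equation}

(i) Since $\int\mathbb E\,\alpha\,dx=\int e^{-2u}dx$, the second line of \eqref{FK} gives
\[
\Theta_t(\partial_z\otimes\partial_z)=\int g_u(\partial_z,\partial_z)\,vol-\widetilde Q(t)+O(t^\infty),\qquad\widetilde Q\asymp Q\ge0 .
\]
Hence $2(4\pi)^m\Gamma(s)\zeta_{\partial_z\partial_z}(s)$ differs from
\[
\Phi(s)=\int_0^1t^{s-m-2}\,\widetilde Q(t)\,dt
\]
by an entire function and a multiple of $1/(s-m-1)$. Suppose that the residue exists. As $Q(t)\to0$, the function $\Phi$ has no pole at $m+1$, so it continues holomorphically to $\operatorname{Re}s>m$. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. The integral therefore converges for $s>m$. If $u\notin H^1$, then $Q(t)/t\to\infty$ by \eqref{Q} and Fatou's lemma. This gives $(s-m)\Phi(s)\to\infty$ as $s\downarrow m$, a contradiction.

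(ii) Now $|\delta_{ss'}|\le C\sqrt t\,\|\omega\|_\infty$, and $\|\omega\|_\infty$ has finite moments. By Taylor's formula, $(\alpha\beta)^{-1/2}$ is the sum of $1-\iint\delta_{ss'}^2$, of a remainder $O(t^k\|\omega\|_\infty^{2k})$, and of a linear combination of products of integrals $\iint\delta_{ss'}^{2i}$ whose total degree $p$ satisfies $4\le p<2k$. After integration over $x$, such a product is an average of expressions
\[
t^{p/2}\int_{\omega_{s_1'}}^{\omega_{s_1}}\!\!\cdots\int_{\omega_{s_p'}}^{\omega_{s_p}}\Psi(\sqrt t\,\xi)\,d\xi,
\qquad\Psi(\xi)=\int_0^{2\pi}\prod_{i=1}^pu'(x+\xi_i)\,dx .
\]
Since $u'\in W^{k-2,\infty}$, the integration by parts used in Lemma~\ref{average} shows that $\Psi$ has bounded derivatives up to order $2k-4$. As $p\ge4$, the expectation of this expression is a polynomial in $\sqrt t$ up to $O(t^k)$. Its odd powers vanish by the symmetry $\omega\mapsto-\omega$.

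Thus $Z_t(1)+(2\pi)^{n-1}Q(t)$ is a polynomial in $t$ up to $O(t^k)$. If the same holds for $Z_t(1)$, it holds for $Q$. The $k$-th finite difference of $Q$ at $0$ with step $t$ then gives
\[
\sum_l|\hat u_l|^2\iint\bigl(1-e^{-tl^2\sigma_{ss'}}\bigr)^kds\,ds'=O(t^k).
\]
By Fatou's lemma $\sum_ll^{2k}|\hat u_l|^2<\infty$.
\end{proof}

The function $u(x)=\sum_{j\ge1}2^{-kj}\cos(2^jx)$ belongs to $C^s$ and $H^s$ for every $s<k$, but not to $H^k$. So for $n\ge3$ the order of differentiability cannot be lowered in Theorem~\ref{main}, nor in Theorem~\ref{heat} for any $k\ge1$.

\subsection{A surface with cone points}

Just outside $H^1$ the residue may also exist and differ from the Einstein tensor. This happens already in dimension two.

\begin{Example}\label{cone}
Let $\Sigma=\T^2/\{\pm1\}$, a sphere with a flat metric and four cone points. Near each of them take polar coordinates $(r,\vartheta)$ on $\T^2$, and use $X+iY=re^{i\theta}$, $\theta=2\vartheta$, as a chart on $\Sigma$. The components of the metric $dr^2+\frac14r^2d\theta^2$ in this chart are homogeneous of degree zero. Hence $g\in\A^0$ and $|\partial g|\le C/r$, so that $g\in W^{1,p}$ for all $p<2$.

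Let $V=\eta(r)\partial_X$, where $\eta$ is a cutoff equal to $1$ near one cone point. This is a smooth vector field on $\Sigma$. Near that point
\[
\operatorname{div}V=0,\qquad|V|^2=\cos^2\theta+\tfrac14\sin^2\theta,\qquad Vr=\cos\theta .
\]
Points have zero capacity, so $H^1(\Sigma)$ is the even part of $H^1(\T^2)$. The heat kernel of $\Sigma$ is thus $p_t(x,x')+p_t(x,-x')$, where $p_t$ is that of $\T^2$. Up to $O(t^\infty)$, the second term equals $(4\pi t)^{-1}e^{-|x+x'|^2/4t}$ near the cone point. Differentiating in $x$ and $x'$ gives
\[
\begin{aligned}
\Theta_t(V\otimes V)-\int_\Sigma|V|^2vol_g
&=\int_0^\pi\!\!\int_0^\infty\Bigl(\frac{2r^2\cos^2\theta}t-\cos^2\theta-\frac{\sin^2\theta}4\Bigr)e^{-r^2/t}\,r\,dr\,d\vartheta+O(t^\infty)\\
&=\frac{3\pi}{16}\,t+O(t^\infty).
\end{aligned}
\]
The term with $\operatorname{div}V$ in \eqref{pair} contributes $O(t^\infty)$, since $d\kappa_t=O(t^\infty)$ away from the cone points. So \eqref{hyp} holds with $c_1=-3\pi/32$, and
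\[
\W(VV\Delta^{-1})=-\frac{3\pi^2}{16}\neq0 .
\]
On $\Sigma\times\T^{n-2}$ the same computation gives $\W(VV\Delta^{-m})=-\frac{3\pi}{32}(2\pi)^{n-2}v_{n-1}$. On the other hand, mollifying the metric of $\Sigma$ produces smooth product metrics with $G(V,V)=0$. They are uniformly bounded together with their inverses, and converge in $W^{1,p}$ for all $p<2$. Hence Theorem~\ref{main} fails for $W^{1,p}\cap L^\infty$, $p<2$, in every dimension $n\ge2$.
\end{Example}

\section{Final remarks}

It was proposed in \cite[Section 6]{DSZ} to study how the spectral functionals react to singularities. For the scalar Laplacian, the results above locate the threshold. As long as the Christoffel symbols are square integrable, the functional sees exactly the distributional Einstein tensor. This includes the surface terms of metrics glued continuously along a hypersurface. At cone points, where $|\partial g|\sim1/r$ barely fails to be square integrable, new terms appear.

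Theorem~\ref{sharp} is a converse within one family of metrics. The heat trace cannot force $g\in H^k$ for all bounded metrics in fixed coordinates, because the spectrum is invariant under bi-Lipschitz changes of coordinates. We have not treated the functionals of \cite{DSZ} for vector bundles and Dirac operators. For these, a metric in $\A^1$ leads to connection coefficients that are only square integrable, and the estimates of the Appendix do not cover such coefficients.

\appendix
\section{Perturbation estimates at unit scale}\label{app}

We prove Proposition~\ref{unit}. All operators act on $L^2(\T,dy)$, and $\mathcal S_p$ denotes the Schatten class. Let $\Lambda=(1-\partial_a\partial_a)^{1/2}$, $Q_\mu=\partial_\mu\Lambda^{-1}$ and $\rho=\sqrt{\det g}$. Put
\[
S=Q_0\rho\,Q_0,\qquad A=Q_a^*\rho g^{ab}Q_b+S,\qquad B=Q_\mu^*b^{\mu\nu}Q_\nu,\qquad T=A^{-1}S .
\]
Since $Q_\mu^*Q_\mu=1$, we have $C^{-1}\le A\le C$. Since $Q_0\in\mathcal S_{2n}$, the operators $S$ and $T$ are bounded in $\mathcal S_n$. The operator $T$ is self-adjoint for the scalar product $\langle\cdot,A\,\cdot\rangle$, so $\|(z-T)^{-1}\|\le C/|\operatorname{Im}z|$.

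The vectors $e_j=\Lambda\varphi_j$ satisfy $Te_j=(1+\lambda_j)^{-1}e_j$, and the vectors $(1+\lambda_j)^{-1/2}e_j$ form an orthonormal basis for this scalar product. Therefore, for every $N\ge n$,
\begin{equation}\label{Pi}
K_F=\Tr(B\,\Pi_F),\qquad\Pi_F:=\sum_jF(\lambda_j)\,e_j\langle e_j,\cdot\rangle=T^Nf_N(T)A^{-1},
\end{equation}
where $f_N(s)=s^{-N-1}F(s^{-1}-1)$ on $(0,1]$. This function is flat at $0$ and extends to an element of $C_c^\infty(\mathbb R)$. The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da2} gives
\begin{equation}\label{HS}
f_N(T)=\int_{\mathbb C}\eta(z)(z-T)^{-1}d^2z,\qquad|\eta(z)|\le C_F|\operatorname{Im}z|^\ell,
\end{equation}
where $\eta$ is supported in a fixed compact set and $\ell$ can be chosen as large as we wish. Powers of $1/|\operatorname{Im}z|$ are thus harmless below.

\begin{proof}[Proof of (a)]
As functions of $u\in L^\infty$, the operators $A^{-1}$ and $B$ are smooth in the operator norm, and $T$ is smooth in $\mathcal S_n$. Their derivatives are bounded on bounded sets. By \eqref{HS} the same holds for $f_n(T)$ in the operator norm, and by H\"older's inequality it holds for $T^n$ in $\mathcal S_1$. Now use \eqref{Pi} with $N=n$.
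\end{proof}

Let now $v$ range over a bounded subset of $C^\infty$, and write $A_0,S_0,T_0$ for the values of $A,S,T$ at $v$. Call an operator \emph{regular} if it is uniformly bounded on each of $H^{-n}$, $L^2$ and $H^n$. By elliptic regularity $A_0^{-1}$ is bounded on every $H^s$, and $T_0$ maps $H^s$ to $H^{s+2}$. The identity
\[
(z-T_0)^{-1}=\sum_{i=0}^{n-1}z^{-i-1}T_0^i+z^{-n}T_0^n(z-T_0)^{-1},
\]
in which the last two factors commute, shows that $(z-T_0)^{-1}$ is regular, with bounds polynomial in $1/|\operatorname{Im}z|$.

The operator $\Lambda^nT_0^{2n}\Lambda^n$ maps $L^2$ to $H^{2n}$, so it is of trace class. Hence
\begin{equation}\label{block}
T_0^{2n}=\Lambda^{-n}\Xi\,\Lambda^{-n},\quad\|\Xi\|_{\mathcal S_1}\le C,\qquad
|\Tr(T_0^{2n}Y)|\le C\|Y\|_{H^n\to H^{-n}}
\end{equation}
for every bounded operator $Y$.

\begin{proof}[Proof of (b)]
Take $N=(p+2)(2n+1)$, insert \eqref{HS} into \eqref{Pi}, and differentiate $p+1$ times by the Leibniz rule. In each term at most $p+1$ of the $N$ factors $T$ are differentiated, so a block $T_0^{2n}$ survives. Exactly one of the remaining factors is the multiplication by a component of $r$, and all the others are regular. Since $H^n\subset L^\infty$ and $L^1\subset H^{-n}$, this multiplication has norm at most $C\|r\|_{L^1}$ from $H^n$ to $H^{-n}$. Cyclicity of the trace and \eqref{block} give the claim.
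\end{proof}

\begin{proof}[Proof of (c)]
Now $A,B,S,T$ refer to $v+r$, and $\delta=\|r\|_{L^2}$. Call a family of operators $Y=Y(r)$ \emph{tame} if $Y=Y_0+Y_1+Y_2$, where $Y_0$ is regular and independent of $r$, $Y_1$ is linear in $r$, and
\[
\begin{gathered}
\|Y_i\|_{L^2\to L^2}\le C,\qquad\|Y_i\|_{H^n\to L^2}+\|Y_i\|_{L^2\to H^{-n}}\le C\delta\qquad(i=1,2),\\
\|Y_2\|_{H^n\to H^{-n}}\le C\delta^2 .
\end{gathered}
\]
For a smooth function $\Phi$, the multiplication by $\Phi(v+r)=\Phi(v)+\Phi'(v)r+O(|r|^2)$ is tame. This follows again from $H^n\subset L^\infty$ and $L^1\subset H^{-n}$. A product of tame families is tame, with
\[
(YY')_1=Y_0Y_1'+Y_1Y_0',\qquad(YY')_2=Y_0Y_2'+Y_2Y_0'+(Y-Y_0)(Y'-Y_0').
\]
If $Y$ is tame, $Y^{-1}$ is uniformly bounded on $L^2$ and $Y_0^{-1}$ is regular, then $Y^{-1}$ is tame, because
\[
Y^{-1}=Y_0^{-1}-Y_0^{-1}(Y-Y_0)Y_0^{-1}+Y_0^{-1}(Y-Y_0)Y^{-1}(Y-Y_0)Y_0^{-1}.
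\]
In both cases the new constants are polynomial in the old ones. It follows that $A^{-1}$, $B$, $T$ and $(z-T)^{-1}$ are tame. By \eqref{HS}, so is $f_N(T)$, with constants $C_F$.

The difference $X=T-T_0$ is tame and bounded in $\mathcal S_n$. It is also small in the operator norm. Indeed,
\[
X=A^{-1}\bigl(S-S_0-(A-A_0)T_0\bigr).
\]
In this expression each multiplication by a function of size $O(|r|)$ is applied after $Q_0$ or $Q_\nu T_0$, and these map $L^2$ to $H^1\subset L^{2n/(n-1)}$. By H\"older's inequality,
\begin{equation}\label{small}
\|X\|\le C\|r\|_{L^{2n}}\le C\delta^{1/n}.
\end{equation}

Take $N=6n^2$ in \eqref{Pi} and expand $T^N=(T_0+X)^N$ into words. If a word contains at least $3n$ letters $X$, we estimate $n$ of them in $\mathcal S_n$ and $2n$ of them by \eqref{small}. Its trace norm is then $O(\delta^2)$.

Any other word has more than $3n(2n-1)$ letters $T_0$, arranged in at most $3n$ blocks. So it contains $T_0^{2n}$, and its contribution to $\Pi_F$ has the form $YT_0^{2n}Y'$ with $Y,Y'$ tame. Its contribution to $K_F$ is $\Tr(T_0^{2n}Y'BY)$. By \eqref{block}, this is the sum of a constant, a term linear in $r$, and a term bounded by $C_F\delta^2$.

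Thus $K_F(v+r)$ differs from an affine function of $r$ by at most $C_F\delta^2$. Replacing $r$ by $sr$ and letting $s\to0$ identifies this function as $K_F(v)+DK_F(v)[r]$.
\end{proof}

\begin{proof}[Proof of (d)]
We apply the preceding argument to $v=(U_0,0)$ and $r=(U-U_0,0)$, and mark by a superscript $0$ the objects associated with $U_0$. By \eqref{block}, for tame $Y,Y'$ the operator $YT_0^{2n}Y'-Y_0T_0^{2n}Y_0'$ has trace norm $O(\delta)$. The expansion into words therefore gives
\begin{equation}\label{Lip}
\|\Pi_F-\Pi_F^0\|_{\mathcal S_1}\le C_F\delta .
\end{equation}
Write $F=F_1F_2$ with $F_1(\lambda)=(1+\lambda)^{-N-1}$ and $N=6n^2$. Then \eqref{Lip} holds for the Schwartz function $F_2$. It also holds for $F_1$, for which the factor $f_N(T)$ is the identity.

Let $k_i(y,y')=\sum_jF_i(\lambda_j)\varphi_j(y)\varphi_j(y')$. Its derivative $\partial_\mu k_i$ in $y$ is the kernel of $Q_\mu\Pi_{F_i}Q_0$. By \eqref{Lip}, $k_1-k_1^0$ and $\partial_ak_2-\partial_ak_2^0$ are $O(\delta)$ in $L^2(\T\times\T)$. By orthonormality of the eigenfunctions,
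\[
\tfrac12\partial_a\kappa_F(y)=\int k_1(y,y')\,\partial_ak_2(y,y')\,\rho(y')\,dy' .
\]
For the constant metric $e^{U_0}$ the function $\kappa_F$ is constant. Subtracting the corresponding identity gives
\[
\tfrac12\partial_a\kappa_F=\int\Bigl(k_1(\partial_ak_2-\partial_ak_2^0)\rho+(k_1-k_1^0)\,\partial_ak_2^0\,\rho+k_1^0\,\partial_ak_2^0\,(\rho-\rho^0)\Bigr)dy' .
\]
By \eqref{Nash}, $\|k_1(y,\cdot)\|_{L^2}\le C$ for almost every $y$. The kernels $k_1^0$ and $\partial_ak_2^0$ are bounded, since they are given by absolutely convergent Fourier series. By the Cauchy--Schwarz inequality each of the three terms has $L^2(dy)$ norm at most $C_F\delta$.
\end{proof}

\end{document}
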